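# A short proof of the quantitative Brock–Weinstock inequality in non-compact rank one symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castillon and Ruffini proved that geodesic balls in a non-compact rank one symmetric space maximize the first Steklov eigenvalue at fixed volume, with a quadratic stability term. We give a short proof with an explicit constant. Earlier proofs rely on the spectrum of the Berger spheres and on separation of variables. We replace both by differentiation along Killing fields.

## 1. Introduction

Let $M$ be a non-compact rank one symmetric space of dimension $m\ge2$. A *domain* is a bounded connected open set with Lipschitz boundary. Its first nonzero Steklov eigenvalue is

$$
\sigma_1(\Omega)=\min\left\{\frac{\int_\Omega|\nabla u|^2}{\int_{\partial\Omega}u^2}\ :\ u\in H^1(\Omega),\ \int_{\partial\Omega}u=0,\ u|_{\partial\Omega}\neq0\right\}>0. \tag{1}
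$$

A minimizer is harmonic and satisfies $\partial_\nu u=\sigma_1u$ on $\partial\Omega$. If $\partial\Omega$ is smooth, the minimizer is smooth up to the boundary.

Let $A(r)$ be the area of a geodesic sphere of radius $r$, and put $\lambda=-(\log A)''$. This function is positive, by (3) below.

**Theorem.** *Let $\Omega\subset M$ be a domain of volume $v$, and let $R$ be the radius of the geodesic balls of volume $v$. There is a geodesic ball $B$ of radius $R$ such that*

$$
\sigma_1(\Omega)\bigl(1+C\,|\Omega\setminus B|^2\bigr)\le\sigma_1(B),
\qquad C=\frac{\sigma_1(B)^2+\lambda(R)}{2A(R)^2}.
$$

*In particular $\sigma_1(\Omega)\le\sigma_1(B)$, with equality only if $\Omega$ is a geodesic ball.*

The constant $C$ is positive and depends only on $M$ and $v$. So this is the main theorem of Castillon and Ruffini [CR, Theorem 1.1], with an explicit constant.

### Previous results

In Euclidean space the inequality $\sigma_1(\Omega)\le\sigma_1(B)$ is due to Weinstock [Ws] for simply connected plane domains and to Brock [Br] in general. Its quantitative form is due to Brasco, De Philippis and Ruffini [BDR].

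In non-compact rank one symmetric spaces, Binoy and Santhanam [BS] proved the inequality, and [CR] added the stability term. Li, Wang and Wu [LWW] later proved a quantitative inequality for the second Robin eigenvalue, from which they recover these results.

All three proofs in symmetric spaces need the first Steklov eigenfunctions of a ball. They find them by separation of variables, after quoting the fact that the linear spherical harmonics give the first nonzero Laplace eigenvalue of every geodesic sphere. This is a substantial input. The spheres carry Berger metrics, whose spectra are computed using Hopf fibrations or representation theory [T, BB, BLP], and the same statement fails for large spheres in the compact dual spaces of nonconstant curvature.

### What is new

The main new point is a direct determination of $\sigma_1(B)$ in Proposition 2. If the expected value were not the lowest, then the derivatives of a first eigenfunction along $m$ Killing fields would be admissible in (1). One integration by parts shows that their energy would be too small. The idea of testing with derivatives of the eigenfunction comes from Klartag's argument for Neumann eigenfunctions of Euclidean convex bodies [K, Corollary 1].

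The table compares the two proofs.

| Step | In [CR] | Here |
|---|---|---|
| Value of $\sigma_1(B)$ | Berger spectra, a common eigenbasis for all spheres, power series for a singular ODE, Riccati comparison | Proposition 2 |
| Harmonicity and energy of the trial functions | Quoted results on harmonic manifolds, Jacobi tensors, averaging over spheres | Differentiate $\Delta b=1$ along Killing fields |
| Stability | Rearrangement, a Taylor expansion for small asymmetry, a continuity lemma for large asymmetry | One estimate, valid for every asymmetry |

We use no spherical harmonics, no Hopf fibration and no classification of the spaces.

We keep the established comparison scheme. It consists of centred trial functions [Wb, Br], the divergence theorem [BDR], and the monotonicity of two radial functions [BS, CR]. A one-sided stability estimate similar to ours appears in [LWW]. All these steps are proved below.

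## 2. Killing fields and trial functions

We use two textbook properties of $M$ (see [H]).

* **(S1)** The exponential maps are diffeomorphisms. There are constants $k_2,\dots,k_m>0$ such that every unit speed geodesic $\gamma$ has a parallel orthonormal frame $E_1=\gamma',E_2,\dots,E_m$ with $\mathrm{Rm}(E_j,\gamma')\gamma'=-k_j^2E_j$ for $j\ge2$.
* **(S2)** For $o\in M$ and $e\in T_oM$ there is a Killing field $X_e$, linear in $e$, with $X_e(o)=e$ and $\nabla X_e(o)=0$.

Property (S1) holds because $M$ is simply connected, its curvature is parallel and negative, and its isometries act transitively on unit vectors. The fields in (S2) are the infinitesimal transvections. Recall that Killing fields are divergence free, commute with $\Delta$, and restrict to Jacobi fields along geodesics.

Fix $o\in M$. Write $r=\operatorname{dist}(o,\cdot)$ and $\partial_r=\nabla r$, and let $\nabla^T$ be the gradient along the spheres centred at $o$. Solving the Jacobi equation along a geodesic $\gamma$ from $o$ gives, for $j\ge2$,

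$$
X_{E_1(0)}=\partial_r,\qquad X_{E_j(0)}=\cosh(k_jr)\,E_j,\qquad \nabla_{E_j}\partial_r=k_j\coth(k_jr)\,E_j. \tag{2}
$$

It also gives $A(r)=|\mathbb S^{m-1}|\prod_{j\ge2}k_j^{-1}\sinh(k_jr)$. Hence

$$
h:=\Delta r=\frac{A'}{A}=\sum_{j\ge2}k_j\coth(k_jr),\qquad \lambda=-h'=\sum_{j\ge2}\frac{k_j^2}{\sinh^2(k_jr)}. \tag{3}
$$

Since $t\coth t$ increases and $t/\sinh t$ decreases, $rh$ increases and $r^2\lambda$ decreases. That is,

$$
h\ge r\lambda,\qquad \lambda'\le-2\lambda/r. \tag{4}
$$

Choose an orthonormal basis $e_1,\dots,e_m$ of $T_oM$ and put $X_i=X_{e_i}$.

**Lemma 1.** *The functions $X_ir$ are constant along rays from $o$. Away from $o$, for every smooth function $u$,*

$$
\sum_i(X_ir)(X_iu)=\partial_ru,\qquad \sum_i(X_iu)\,\bigl([\partial_r,X_i]u\bigr)\le-\frac{|\nabla^Tu|^2}{r}. \tag{5}
$$

*Proof.* By (2) and linearity, $X_er=\langle e,\gamma'(0)\rangle$ along $\gamma$. This proves the first claim.

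Neither sum in (5) depends on the orthonormal basis. So at a point of $\gamma$ we may take $e_i=E_i(0)$. The identity is then immediate from (2). Moreover, along $\gamma$ we have $[\partial_r,X_1]=0$ and, for $j\ge2$,

$$
[\partial_r,X_j]=\nabla_{\partial_r}X_j-\nabla_{X_j}\partial_r=-\frac{k_j}{\sinh(k_jr)}E_j .
$$

The second sum therefore equals $-\sum_{j\ge2}k_j\coth(k_jr)(E_ju)^2$, and $k_j\coth(k_jr)\ge1/r$. ∎

Now define

$$
a(t)=\frac1{A(t)}\int_0^tA,\qquad \beta(t)=\int_0^ta,\qquad b=\beta(r).
$$

The function $a$ extends to an odd analytic function on $\mathbb R$, so $b$ is smooth on $M$. Differentiating, we get

$$
a'=1-ha,\qquad a''=\lambda a-ha'. \tag{6}
$$

The first equation says that $\Delta b=1$. Since $X_i$ commutes with $\Delta$, the functions

$$
F_i=X_ib=a(r)\,X_ir
$$

are harmonic on $M$. Lemma 1, with $u=r$ in (5), gives

$$
\partial_rF_i=\frac{a'}{a}F_i,\qquad \sum_iF_i^2=a^2. \tag{7}
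$$

Applying $\frac12\Delta$ to the last identity and using (6), we find

$$
\sum_i|\nabla F_i|^2=\tfrac12\Delta(a^2)=a'^2+\lambda a^2=:H(r). \tag{8}
$$

By the divergence theorem, on the ball $B$ with centre $o$ and any radius $R$,

$$
\int_BH=a(R)\,a'(R)\,A(R). \tag{9}
$$

In particular $a'>0$.

## 3. The first eigenvalue of a ball

**Proposition 2.** *The ball $B$ with centre $o$ and radius $R$ has $\sigma_1(B)=a'(R)/a(R)$.*

*Proof.* Put $\sigma=\sigma_1(B)$ and $\tau=a'(R)/a(R)>0$. By (7), the $F_i$ are Steklov eigenfunctions with eigenvalue $\tau$, so $\sigma\le\tau$. Since $rh$ increases,

$$
R\,A(R)=\int_0^R(1+rh)A\,dr\le\bigl(1+Rh(R)\bigr)\,a(R)A(R).
$$

Hence $\tau=1/a(R)-h(R)\le1/R$.

Suppose that $\sigma<\tau$, and let $u$ be an eigenfunction for $\sigma$. Then $\int_{\partial B}uF_i=0$ for all $i$, by Green's formula.

*Step 1: the functions $w_i=X_iu$ have mean zero on $\partial B$.* They are harmonic. Apply Green's formula to $w_i$ and $b-\beta(R)$, and then use $\operatorname{div}X_i=0$:

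$$
a(R)\int_{\partial B}w_i=\int_Bw_i=\int_{\partial B}u\,X_ir=\frac1{a(R)}\int_{\partial B}uF_i=0 .
$$

So (1) gives

$$
0\le\sum_i\left(\int_B|\nabla w_i|^2-\sigma\int_{\partial B}w_i^2\right)=\int_{\partial B}\sum_iw_i\,(\partial_rw_i-\sigma w_i). \tag{10}
$$

*Step 2: the right side of (10) is negative.* Let $z=\partial_ru-\sigma u$. This function vanishes on $\partial B$, so $X_iz=(X_ir)\,\partial_rz$ there. Thus, on $\partial B$,

$$
\partial_rw_i-\sigma w_i=X_iz+[\partial_r,X_i]u=(X_ir)\,\partial_rz+[\partial_r,X_i]u .
$$

Multiply by $w_i$ and sum over $i$. By (5) and $\partial_ru=\sigma u$,

$$
\sum_iw_i\,(\partial_rw_i-\sigma w_i)\le\sigma u\,\partial_rz-\frac{|\nabla^Tu|^2}{R}.
$$

On $\partial B$ the equation $\Delta u=0$ reads $\partial_r^2u+h\,\partial_ru+\Delta_{\partial B}u=0$, so

$$
\partial_rz=-\Delta_{\partial B}u-\sigma\bigl(h(R)+\sigma\bigr)u .
$$

Integrating by parts on $\partial B$, we see that the right side of (10) is at most

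$$
\Bigl(\sigma-\frac1R\Bigr)\int_{\partial B}|\nabla^Tu|^2-\sigma^2\bigl(h(R)+\sigma\bigr)\int_{\partial B}u^2 .
$$

This is negative because $0<\sigma<\tau\le1/R$, which contradicts (10). ∎

## 4. Proof of the theorem

**Choice of the centre.** Since $a$ is positive and increasing, the continuous function

$$
\Phi(y)=\int_{\partial\Omega}\beta(\operatorname{dist}(y,x))\,dx
$$

tends to infinity as $y\to\infty$. Take $o$ to be a minimum point of $\Phi$. Let $B$ be the ball with centre $o$ and volume $v$, and put $\delta=|\Omega\setminus B|=|B\setminus\Omega|$.

The flow $\varphi_t$ of $X_i$ consists of isometries, so $\int_{\partial\Omega}b\circ\varphi_t=\Phi(\varphi_{-t}o)$ is minimal at $t=0$. Differentiating gives $\int_{\partial\Omega}F_i=0$. We may therefore use each $F_i$ in (1). Summing over $i$ and using (7) and (8),

$$
\sigma_1(\Omega)\int_{\partial\Omega}a^2\le\int_\Omega H .
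$$

The vector field $a^2\partial_r=a\nabla b$ is locally Lipschitz and has length $a^2$. Its divergence is $G:=a+aa'$. Hence $\int_\Omega G\le\int_{\partial\Omega}a^2$, and

$$
\sigma_1(\Omega)\int_\Omega G\le\int_\Omega H. \tag{11}
$$

For the ball, the divergence theorem, (9) and Proposition 2 give

$$
\int_BG=P:=a(R)^2A(R),\qquad \int_BH=\sigma_1(B)\,P. \tag{12}
$$

**Monotonicity.** By (6) and (4),

$$
\begin{aligned}
G'&=2a'^2+\lambda a^2\ \ge\ H>0,\\
H'&=-2ha'^2+4\lambda aa'+\lambda'a^2\ \le\ -\frac{2\lambda}{r}\,(ra'-a)^2\ \le\ 0 .
\end{aligned}
$$

So $G$ and $-H$ are nondecreasing, and $G'\ge H(R)$ on $(0,R]$.

**Comparison with the ball.** Since $|\Omega|=|B|$, every nondecreasing function $f$ of $r$ satisfies

$$
\int_\Omega f-\int_Bf=\int_{\Omega\setminus B}\bigl(f-f(R)\bigr)+\int_{B\setminus\Omega}\bigl(f(R)-f\bigr)\ge\int_{B\setminus\Omega}\bigl(f(R)-f\bigr)\ge0 .
$$

Taking $f=-H$ and $f=G$, we obtain

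$$
\int_\Omega H\le\int_BH,\qquad \int_\Omega G\ge\int_BG+H(R)\int_{B\setminus\Omega}(R-r). \tag{13}
$$

Because $A$ increases, the shell $\{R-t\le r<R\}$ has volume at most $tA(R)$. Therefore

$$
\int_{B\setminus\Omega}(R-r)=\int_0^\infty\bigl|\{r<R-t\}\setminus\Omega\bigr|\,dt\ge\int_0^{\delta/A(R)}\bigl(\delta-tA(R)\bigr)\,dt=\frac{\delta^2}{2A(R)}. \tag{14}
$$

Combining (11)–(14),

$$
\sigma_1(\Omega)\left(P+\frac{H(R)}{2A(R)}\,\delta^2\right)\le\sigma_1(B)\,P .
$$

By (8) and Proposition 2, $H(R)=\bigl(\sigma_1(B)^2+\lambda(R)\bigr)a(R)^2$. Dividing by $P=a(R)^2A(R)$ gives the stated inequality.

Finally, if $\sigma_1(\Omega)=\sigma_1(B)$ then $\delta=0$. Two Lipschitz domains that agree up to a null set are equal, so $\Omega=B$. ∎
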